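# Absence of a Finite Critical Temperature for Irreversible Opinion Spreading on Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic limit of the magnetic Eden model, a model of irreversible opinion spreading, on scale-free networks. Monte Carlo extrapolations have placed an order-disorder transition at a finite temperature on Barabási-Albert (BA) networks, and on uncorrelated networks with degree exponent $\gamma\ge3$. We prove that these transitions do not exist: the magnetization vanishes at every positive temperature. For BA networks with $m\ge2$ links per new site, and for the uncorrelated networks, a finite magnetization is exponentially unlikely even if a sufficiently small fraction of the sites is freely chosen and seeded. The threshold $\gamma=3$ is sharp. For $2<\gamma<3$, an arbitrarily small density of aligned seeds orders the system at every finite temperature.

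## I. INTRODUCTION

Spin models are a standard tool for describing how individual choices add up to collective opinion [1]. A spin stands for one of two opinions, the coupling for the influence of acquaintances, and the temperature for the tendency to ignore them. Scale-free substrates are of particular interest because they contain hubs. Their degree distribution decays as $k^{-\gamma}$, and the Barabási-Albert (BA) model [2] produces $\gamma=3$.

The equilibrium behavior on these networks is well understood. The Ising model is ordered at all temperatures on BA networks [3]. On uncorrelated networks its critical temperature is infinite for $\gamma\le3$ and finite for $\gamma>3$ [4].

In the magnetic Eden model (MEM) [5], by contrast, spins are deposited one at a time and never flip. Candia [6] simulated the MEM on networks of up to $2\times10^4$ sites. By finite-size scaling he obtained $T_c\simeq0.522\,m+0.21$ on BA networks with $m$ links per new site. On uncorrelated networks he found $T_c\simeq1.14$ for $\gamma=3$, $T_c\simeq0.74$ for $\gamma=4$, and diverging effective critical temperatures for $\gamma<3$. This picture is adopted in the review [7], and we know of no later analytical treatment.

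Rigorous results exist for simpler processes. These include noisy copying on preferential attachment trees [8], which is the MEM for $m=1$, and noisy majority rules applied in order of birth [9]. For competing infections without noise, the outcome is known to depend on whether the degree variance is finite [10]. None of these processes has the main difficulty of the MEM, which is that the order of deposition depends on the spins, through rates exponential in the local field.

The aim of this work is to settle the thermodynamic limit. We prove that $T_c=0$ on BA networks for every $m$, and on uncorrelated networks for every $\gamma\ge3$. We also prove that $T_c=\infty$ for $2<\gamma<3$, in the sense of the response to a vanishing density of seeds.

Section II defines the model and the ensembles used in the proofs. Section III states, proves and discusses the results, and Sec. IV gives the conclusions.

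## II. THE MODEL AND THE METHOD

A BA network starts from the complete graph on $m+1$ sites. Each new site $j\le N$ links to $m$ different older sites, drawn successively with probability proportional to their degree. We call these $m$ links the *slots* of $j$.

An uncorrelated network is a uniformly random simple graph with prescribed degrees, all at least 3. We assume that the degree distribution converges to $p_k$ and that its mean converges to $\bar k=\sum kp_k<\infty$. We write $q_k=(k+1)p_{k+1}/\bar k$. If $p_k\propto k^{-\gamma}$, as in Ref. [6], then $\sum_{k\ge K}q_k\asymp K^{2-\gamma}$.

Growth starts from a set of seeds. An empty site with at least one occupied neighbor receives spin $\sigma=\pm1$ at rate $e^{\sigma\beta h}$, where $\beta=1/T$ and $h$ is the sum of the neighboring spins. Successive depositions then have the Boltzmann probabilities of Ref. [6]. The magnetization is $M=N^{-1}\sum_iS_i$, with $S_i=0$ at sites that are never reached. We write

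$$\theta=\tanh\beta,\qquad\lambda=2\cosh\beta,\qquad w(t)=1-e^{-\lambda t}.$$

For any pair $\alpha_\pm$, we put $\alpha=\alpha_++\alpha_-$ and $\tilde\alpha=\alpha_+-\alpha_-$. Positive constants $c,C$ may change from line to line.

An event holds *with exponential probability* (w.e.p.) if its complement has probability at most $e^{-cN}$ for large $N$. We prove such bounds in two auxiliary ensembles and then transfer them.

The first is the configuration model, in which link ends (stubs) are paired uniformly. Conditioned on being simple, it is the uncorrelated network. Under our assumptions it is simple with probability $e^{-o(N)}$ (Ref. [11], Sec. 5), so exponential bounds survive the conditioning.

The second is the *sequential* BA model, in which repeated targets are allowed and degrees are updated after each slot. Let $D_j=2mj-m(m+1)$ be the total degree when there are $j$ sites. Take independent $\psi_j\sim\mathrm{Beta}(m,D_{j-1}+m)$ for $j>m+1$, and set

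$$z_j=\prod_{l=j+1}^N(1-\psi_l),\qquad\varphi_j=\psi_jz_j .$$

The first $m+1$ sites share the weight $z_{m+1}$ according to the Dirichlet$(m,\dots,m)$ law. Given the weights, the slots are independent, and a slot of $j$ points to $i<j$ with probability $\varphi_i/z_{j-1}$. This is the representation of Berger *et al.* [12], adapted to our initial graph. Indeed, both descriptions assign probability $\prod_i(m)_{n_i}/\prod_j(D_{j-1})_m$ to a list of targets in which $i$ appears $n_i$ times, where $(a)_n$ is the rising factorial.

Each $-\ln(1-\psi_j)$ is a sum of $m$ independent exponentials with rates $2mj+O(1)$. By Chernoff's bound, $z_j$ is therefore uniformly close to $\sqrt{j/N}$ w.e.p. The variables $g_j=2mj\psi_j$ are independent and converge in law to Gamma$(m)$. A random site is thus described by independent coordinates $(z,g)$, where $z\in(0,1)$ has density $2z$, and

$$N\varphi_j\to g/(2mz).\tag{1}$$

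This limit has mean 1 and no atom at zero. Hence, w.e.p., all sets containing a small fraction of the sites have small weight, and all sets containing a given positive fraction have weight bounded below.

It remains to compare the true BA model with the sequential one. In the true model, all degrees are below $j$ when site $j$ arrives. The log-likelihood ratio of that step is thus $O(k_{\max}/j)$. For large $j$, a site of degree $k$ is picked with probability at most $0.7k/j$, because $\sum_{l=m+1}^{2m}1/l<\ln2$. So $\Sigma_j=\langle\sum_ik_i(k_i+1)\rangle$ satisfies

$$\Sigma_j\le(1+1.4/j)\Sigma_{j-1}+m(m+1).$$

This gives $\langle k_{\max}\rangle=O(j^{0.7})$, and the relative entropy of the true model with respect to the sequential one is $O(N^{0.7})$. By the entropy inequality, an event of probability $e^{-cN}$ in the sequential model has probability $O(N^{-0.3})$ in the true model.

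## III. RESULTS AND DISCUSSION

**Theorem 1.** *Fix $T>0$ and $\epsilon>0$. Consider BA networks with $m\ge2$, or uncorrelated networks with $\sum_{k\ge K}q_k=O(1/K)$, which includes all $\gamma\ge3$. There is $c>0$ such that, with probability tending to one, the network has the following property. For every choice of at most $cN$ seeds and of their spins,*

$$\Pr(|M|>\epsilon)\le e^{-cN}.\tag{2}$$

*For $m=1$ and a single seed, $\langle|M|\rangle\to0$.*

**Theorem 2.** *Consider uncorrelated networks with $\sum_{k\ge K}q_k\asymp K^{2-\gamma}$ and $2<\gamma<3$. Let each site independently be an up seed with probability $\delta$. For every $0<T<\infty$ there is $M_0>0$ such that, for all sufficiently small fixed $\delta>0$, $\Pr(M\ge M_0)\to1$.*

We first study one site, and then derive the equations of growth. The main step is to show that, under the hypotheses of Theorem 1, all their solutions are up-down symmetric.

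### A. Response of a single site

An *input* $(s,\sigma)$ records that a neighbor received spin $\sigma$ at time $s$. Let $\xi$ be a finite list of inputs, with earliest time $s_1$ and field $h(s)$. Take independent unit exponentials $E_\pm$, and let $\tau_\pm$ be the time at which $\int_{s_1}e^{\pm\beta h}ds$ reaches $E_\pm$. The site is filled at $\tau=\min\tau_\pm$ with the corresponding spin $S$. If it has $n\ge1$ inputs up to time $t$, concavity of $1-e^{-y}$ gives

$$\frac2\lambda\,w(t-s_1)\le\Pr(\tau\le t)\le e^{\beta(n-1)}w(t-s_1).\tag{3}$$

For fixed $t$, let $f(\xi)=\langle S\,\mathbf 1_{\tau\le t}\rangle$. The influence of an extra input at time $s\le t$ is

$$\Phi(\xi,s)=\tfrac12\left[f(\xi+(s,+))-f(\xi+(s,-))\right].$$

**Lemma 1.** *$\Phi$ lies in $[0,\theta]$ and is nonincreasing in $s$. If $\xi$ has $n$ inputs up to time $t$, then $\Phi\le e^{\beta n}w(t-s)$. If $n=0$, then $\Phi=\theta w(t-s)$.*

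*Proof.* The case $n=0$ is immediate. In general, the two processes agree until time $s$, and each then fills the site by time $t$ with probability at most $e^{\beta n}w(t-s)$. This gives the upper bound.

Let $n\ge1$. The quantity $S\mathbf 1_{\tau\le t}$ decreases with $\tau_+$ and increases with $\tau_-$. Raising $h$ pointwise at fixed $s_1$ therefore raises $f$, so $\Phi$ is nonnegative and nonincreasing for $s\ge s_1$.

At $s=s_1$, adding $\pm1$ to the field amounts to giving $(E_+,E_-)$ the rates $(e^{\pm\beta},e^{\mp\beta})$. The total variation distance between these two laws is attained on the event $E_+<E_-$ and equals $\theta$. Hence $\Phi(\xi,s_1)\le\theta$. Finally, for $s<s_1$,

$$\Phi(\xi,s)=\theta\,w(s_1-s)+[1-w(s_1-s)]\,\Phi(\xi,s_1),$$

which is nonincreasing in $s$ and at most $\theta$. ∎

A nonnegative nonincreasing function is a superposition of indicators of half-lines. Inequalities between cumulative distributions therefore pass to their integrals against $\Phi$ or $w(t-s)$. We use this fact repeatedly.

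Now let the inputs come from independent *channels*. A channel delivers either at most one input, with law $\alpha_\sigma(ds)$, or a Poisson process of inputs, with intensity $\alpha_\sigma(ds)$. For a given channel, let $\xi$ consist of the inputs of all other channels, together with its own if it is Poisson. Replace each sign independently by a fair coin with probability $1-u$. Let $\bar\Phi(s)$ be the average of $\Phi(\xi,s)$ over the resulting list and over $u$ uniform in $[0,1]$.

**Lemma 2.** *We have*

$$\langle f\rangle=\sum_{\rm channels}\int_{s\le t}\bar\Phi(s)\,\tilde\alpha(ds).\tag{4}$$

*For every integer $r\ge1$,*

$$\bar\Phi=\theta w(t-s)\Pr(n=0)+\Psi(s),\qquad0\le\Psi\le\langle n\rangle\left[e^{\beta r}w(t-s)+1/r\right],\tag{5}$$

*with $\Psi$ nonincreasing. Moreover,*

$$\bar\Phi(s)\le2/\sqrt\nu\tag{6}$$

*if a Poisson channel delivers on average $\nu$ inputs up to time $s$. The same bound holds if the site has $k$ identical channels, each of which delivers by time $s$ with probability $\nu/k$.*

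*Proof.* The resampling replaces $\alpha_\pm$ by $(\alpha\pm u\tilde\alpha)/2$. At $u=0$, $\langle f\rangle=0$ by symmetry. Differentiating in $u$ and integrating back gives Eq. (4). Equation (5) follows from Lemma 1 on separating $n=0$, $1\le n\le r$ and $n>r$.

For Eq. (6), we adapt the influence bound for monotone Boolean functions [13]. Suppose that $j$ inputs up to time $s$ were resampled, and condition on everything except their signs $\sigma_1,\dots,\sigma_j$. Add an input at $s$ with a fair sign $\sigma_0$, and put $I_i=\langle\sigma_if\rangle$. Then $I_0=\langle\Phi\rangle\ge0$.

Exchanging two opposite signs so that the plus comes first raises $h$. Hence $I_i\ge I_0$ for every $i$. Bessel's inequality gives $\sum I_i^2\le1$, so $I_0\le(j+1)^{-1/2}$. In both cases of the lemma, $\langle(j+1)^{-1}\rangle\le1/[(1-u)\nu]$. Jensen's inequality and integration over $u$ finish the proof. ∎

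### B. Growth dynamics on BA networks

We work in the sequential model with $m\ge2$ and $o(N)$ seeds.

**Lemma 3.** *For all $\delta,L>0$ there is $\eta>0$ such that w.e.p.:*

- *(a) every set of at most $\eta N$ sites has total degree at most $\delta N$;*
- *(b) every set of between $\delta N$ and $(1-\delta)N$ sites has at least $\eta N$ outside neighbors;*
- *(c) going from $\delta N$ to $(1-\delta)N$ occupied sites takes time at most $1/\eta$;*
- *(d) any $\delta N$ consecutive depositions take time at least $\eta$;*
- *(e) a time $L$ after half filling, at least $\eta N$ of the oldest $\delta N$ sites are empty.*

*Proof.* (a) The oldest $yN$ sites own at most $myN$ slots. Every other slot lands in a given set with probability at most $2/\sqrt y$ times the weight of the set. This weight is uniformly small when $\eta$ is small. Choose $y$ small and then $\eta$ small. Hoeffding's bound then outweighs the number of sets. This argument also covers $m=1$.

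(b) Expansion of preferential attachment graphs is known [14], but we need exponential probability. Color the set and its complement differently, and let $l$ count the links between the colors. Given the weights, sum $\langle y^l\rangle$ over colorings, youngest site first, for a small $y>0$. If one color carries a fraction $p$ of the older weight, a site contributes

$$[p+y(1-p)]^m+[1-p+yp]^m\le e^{my-2p(1-p)}.$$

We need only colorings in which each color has at least $\delta N/2$ of the oldest $(1-\delta/2)N$ sites. For these, $p(1-p)$ is bounded below at the youngest $\delta N/2$ sites. The sum is thus at most $2^{m+1}e^{(my-c)N}$, which is exponentially small for small $y$. By Markov's inequality, w.e.p. $l\ge c'N$ for all these colorings. By (a), these links have a macroscopic number of endpoints on each side.

(c) By (b), each of at most $N$ depositions occurs at rate at least $2\eta N$.

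(d) At most $2mN/K$ sites have degree above $K$. The others are filled at total rate at most $2Ne^{\beta K}$. Take $K=4m/\delta$ and a union bound over the first deposition of the run.

(e) When $\delta N/3$ sites are occupied, at least $\delta N/3$ of the oldest $\delta N$ sites are empty and have degree at most $6m/\delta$. Their filling rates are bounded. By (c), the time to be survived is bounded, so a positive fraction survives w.e.p. ∎

Next we build the process from independent thresholds, in the spirit of Sellke's construction [15]. Links are revealed when one of their ends is filled. Let $R_j(t)$ be the weight of the empty sites older than $j$. Given the history, the unrevealed slots are independent, and a slot of $j$ points to an empty $i<j$ with probability $\varphi_i/R_j$.

Give each site independent *marks*: the variables $E_\pm$, two unit exponential thresholds $\chi_\pm$ for each slot, and two unit Poisson processes $\Pi_\pm$. Give it also clocks $a_{j,\pm}$ and $b_{j,\pm}$, initially zero. When site $i$ receives spin $\sigma$, do the following.

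1. For all $j>i$, increase $a_{j,\sigma}$ by $\ln[R_j(t^-)/R_j(t)]$. An unrevealed slot of an empty $j$ points to $i$ if this clock passes its threshold $\chi_\sigma$.
2. For each unrevealed slot of $i$, increase all $b_{j,\sigma}$ with $j<i$ at the same speed. Stop when $N\varphi_jb_{j,\sigma}$ reaches a point of $\Pi_\sigma$ at an empty site $j$. That site is the target.

By lack of memory, this produces the correct law. Each increment in step 2 is $\zeta/(NR_i)$, where $\zeta$ is a unit exponential independent of the past. Apart from the seeds and the first $m+1$ sites, the fate of a site is a fixed function of its marks, its weight and its four clocks.

Two more laws of large numbers hold w.e.p., to any fixed accuracy. First, the empirical average of a bounded Lipschitz function of $(\sqrt{j/N},g_j,\text{marks})$ is close to its limit. Second, for each sign and each interval of $j/N$, all partial sums of the corresponding $\zeta$'s, divided by $N$, are close to their number of terms divided by $N$.

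It suffices to prove Eq. (2) averaged over the network, for each fixed seed configuration. By Markov's inequality, the conditional probability then exceeds $e^{-cN/3}$ only on networks of total probability at most $e^{-2cN/3}$. There are at most $e^{cN/3}$ configurations of at most $c'N$ seeds if $c'$ is small. A union bound and the transfer of Sec. II then give Theorem 1.

Suppose that the averaged bound fails. Along a sequence of sizes, there are then $o(N)$ seeds with $\Pr(|M|>\epsilon)\ge e^{-o(N)}$. This event meets any finite intersection of events that hold w.e.p. A diagonal choice gives realizations with $|M|>\epsilon$ that eventually satisfy all the estimates above, taken over a countable family of parameters and test functions. From now on we argue deterministically, pass to subsequences freely, and put $t=0$ at half filling.

**Lemma 4.** *There are continuous cumulative distributions $A_\sigma(z,t)$ and $B_\sigma(z,t)$, vanishing at $t=-\infty$, with the following properties. In the limit, a site $(z,g)$ receives independent inputs with law $A_\sigma(z,ds)/z$ through each slot, and Poisson inputs with intensity $gB_\sigma(z,ds)/z$. Furthermore,*

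$$A_\sigma(z,t)=\int_0^zU_\sigma(z',t)\,dz',\qquad B_\sigma(z,t)=\int_z^1V_\sigma(z',t)\,dz'.\tag{7}$$

*Here $U_\sigma$ is the probability of having spin $\sigma$ by time $t$ for a site with $m$ slots and $g\sim\mathrm{Gamma}(m+1)$. $V_\sigma$ is the same probability for $m-1$ slots and $g\sim\mathrm{Gamma}(m)$.*

These are the dynamic message-passing equations [16] on the local limit of Ref. [12]. They need a proof here because the rates are unbounded and the growth starts from a vanishing density.

*Proof.* Consider the weight of the sites $j\le z^2N$ that carry spin $\sigma$ at time $t$. By (c) and (d), it converges uniformly along a subsequence to a continuous $A_\sigma(z,t)$ vanishing at $t=-\infty$. By (e), the limit $R=z-A$ of $R_j$ is positive for $z>0$ and finite $t$. Since $\max_j\varphi_j\to0$,

$$a_{j,\sigma}(t)\to\int_{-\infty}^tA_\sigma(z,ds)/R(z,s).$$

A slot therefore receives its input with law $e^{-a}da_\sigma=A_\sigma(z,ds)/z$.

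Let $\Lambda_\sigma(dz,ds)$ be the limiting number, per site, of slots revealed in step 2 by sites of spin $\sigma$. Its marginals have no atoms, and no mass escapes to $s=\pm\infty$. The law of large numbers for $\zeta$ gives

$$b_{j,\sigma}(t)\to\int_{z'>z,\ s\le t}\frac{\Lambda_\sigma(dz',ds)}{R(z',s)}\equiv2mB_\sigma(z,t).$$

Together with Eq. (1), this gives the stated Poisson intensity.

The clocks converge uniformly for $z\ge\delta$ and $t\le L$. For almost every value of the marks, no threshold lies at a level where a limiting clock is constant, and no two relevant times coincide. The input times, the filling time and the spin are then continuous in the marks and clocks. By the continuous mapping theorem, their empirical law converges to that of the single-site process.

Weighting the sites by $2z\cdot g/(2mz)=g/m$ turns Gamma$(m)$ into Gamma$(m+1)$. This yields the first of Eqs. (7). A given slot is silent up to time $s$ with probability $R/z$, and on that event the site behaves as one with $m-1$ slots. Hence

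$$\Lambda_\sigma(dz,ds)=2z\,dz\;m\,(R/z)\,V_\sigma(z,ds),$$

which yields the second. ∎

By (c), $M$ converges to the mean spin of a site with $m$ slots and random $(z,g)$. It remains to show that $\tilde A=\tilde B=0$, since this forces $M\to0$ and contradicts $|M|>\epsilon$.

### C. Absence of order on BA networks

We measure the progress of the growth by

$$x(t)=\int_0^1(U+V)\,dz,\qquad X(t)=\int_{s\le t}w(t-s)\,x(ds).$$

The function $x$ is continuous and at most 2, with $x(-\infty)=0$ and $x(0)>0$. Also $A,B\le x$. Below, $x$ without an argument means $x(t)$.

**Lemma 5.** *Whenever $x>0$,*

$$A+B\ge cx\ \text{ for all }z,\qquad B\ge cx\ \text{ for }z\le x/10,\qquad X\le\frac{Cx}{\ln(10/x)}.\tag{8}$$

*Proof.* Put $Y(z)=z^{-1}\int w(t-s)\,(A+B)(z,ds)$. By Eq. (3), a site is filled by time $t$ with probability at most $e^{\beta r}\sum_iw(t-s_i)+n(n-1)/r^2$. Averaging gives

$$U,V\le Ce^{\beta r}Y+Cx^2/(rz)^2 .$$

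Integrate this over $z\ge x/10$, and use $U,V\le1$ for smaller $z$. For a large fixed $r$, we obtain $\int_{x/10}^1Y\,dz\ge cx$.

Since $m\ge2$, both kinds of site have a slot. For $z\ge x/10$, the probability of some input by time $s\le t$ is thus at least

$$\max\{A/z,\ B/(z+B)\}\ge(A+B)/(12z),$$

with $A$ and $B$ evaluated at $(z,s)$. Equation (3) now gives $\min(U,V)\ge cY$, so $\int_{x/10}^1\min(U,V)\,dz\ge cx$. By Eq. (7), this proves the first two claims.

The first claim, applied at all $s\le t$, gives $Y\ge cX/z$. Hence $x\ge c\int_{x/10}^1Y\,dz\ge c'X\ln(10/x)$. ∎

Define

$$P=mA+(m+1)B,\qquad Q=(m-1)A+mB,$$

and likewise $\tilde P$ and $\tilde Q$. Choose $t_0$ with $x(t_0)>0$ small. Let $\rho\le1$ be the least number such that $|\tilde P|\le\rho P$ and $|\tilde Q|\le\rho Q$ for all $z$ and all times up to $t_0$. The linear map above is invertible, so

$$|\tilde A(z,s)|+|\tilde B(z,s)|\le C\rho\,x(s),\qquad s\le t_0.\tag{9}$$

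We show that $\rho=0$. Fix $t\le t_0$ with $x>0$, and a small $\kappa>0$. The constants below do not depend on $\kappa$, $r$ or $t_0$.

*Hubs, $z\le\kappa x$.* Equations (6) and (8) give $\bar\Phi(s)\le C\sqrt{z/[g\,x(s)]}$ when $x(s)\ge10z$. Otherwise we use $\bar\Phi\le1$. Thus

$$\int\bar\Phi(s)\,x(ds)\le10z+C\sqrt{zx/g}.$$

Insert this and Eq. (9) into Eq. (4). Since $(1+g)/\sqrt g$ has finite mean,

$$|\tilde U|+|\tilde V|\le C\rho\sqrt{x/z}.\tag{10}$$

The integral over $z\le\kappa x$ is at most $C\sqrt\kappa\,\rho x$.

*Other sites, $z>\kappa x$.* Given $g$, we have $\langle n\rangle\le(m+g)x/z$. Replace $\bar\Phi$ by $\theta w$ in Eq. (4), and bound the error with Eqs. (5) and (9). This gives

$$|\tilde U|\le\frac{\theta\rho}z\int w(t-s)\,P(z,ds)+\frac{C\rho x}{z^2}\left(e^{\beta r}X+\frac xr\right).$$

Counting only the sites with exactly one input gives

$$U\ge\frac1z\int w(t-s)\,P(z,ds)-\frac{CxX}{z^2}.$$

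Therefore

$$|\tilde U|\le\theta\rho\,U+\frac{C\rho x}{z^2}\left(e^{\beta r}X+\frac xr\right).\tag{11}$$

The same argument, with $Q$ in place of $P$, gives this bound for $V$.

Integrating Eqs. (10) and (11) in Eq. (7), we find $|\tilde A|\le\theta\rho A+\eta\rho x$ and $|\tilde B|\le\theta\rho B+\eta\rho x$, where by Eq. (8)

$$\eta=C\left[\sqrt\kappa+\frac1{\kappa r}+\frac{e^{\beta r}}{\kappa\ln[10/x(t_0)]}\right].$$

Since $P,Q\ge cx$, it follows that

$$\rho\le(\theta+C\eta)\,\rho.\tag{12}$$

Choose $\kappa$ small, then $r$ large, then $x(t_0)$ small. Because $\theta<1$ at every $T>0$, the factor in Eq. (12) can be made smaller than 1. Hence $\rho=0$.

The symmetry also persists at later times. Suppose that $\tilde A=\tilde B=0$ up to $t_1\ge t_0$. Let $\Omega$ be the supremum of $|\tilde A|+|\tilde B|$ over all $z$ and all times up to $t_1+\Delta$. For $t\in[t_1,t_1+\Delta]$, Eq. (4) bounds $|\tilde U|+|\tilde V|$ by $\Omega$ times a finite sum of terms

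$$z^{-1}\left\langle(1+g)\,\bar\Phi(t_1)\right\rangle .$$

By Lemma 1, each term tends to zero as $\Delta\to0$, uniformly in $t$. By Eqs. (6) and (8), each is at most $C/\sqrt z$, with $C$ depending on $x(t_1)$. Dominated convergence in Eq. (7) gives $\Omega\le\Omega/2$ for small $\Delta$, so $\Omega=0$. By continuity, the symmetry extends to all times. This proves Theorem 1 for BA networks with $m\ge2$.

### D. Uncorrelated networks with $\gamma\ge3$

We use the configuration model and select realizations that are simple graphs. Property (a) follows from convergence of the mean degree.

For (b), take a set that holds a fraction $p$ of the $H$ stubs. It has exactly $l$ outgoing links with probability

$$\binom{pH}l\binom{(1-p)H}l\,l!\;\frac{(pH-l-1)!!\,((1-p)H-l-1)!!}{(H-1)!!}.$$

For $l\le\eta N$ and large $N$, Stirling's formula bounds this by $e^{yN}p^{pH/2}(1-p)^{(1-p)H/2}$, where $y\to0$ as $\eta\to0$. The sum over sets with given $p$ is at most

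$$e^{yN}\prod_i\left[p^{k_i/2}+(1-p)^{k_i/2}\right]\le e^{yN}\left[p^{3/2}+(1-p)^{3/2}\right]^N .$$

This is exponentially small for small $\eta$, since $p$ stays away from 0 and 1. Together with (a), it gives (b).

Properties (c) and (d) follow as before. Now apply the proof of (e) to disjoint links whose two ends have bounded degree. It shows that a positive fraction of the stubs is still unpaired at any finite time.

Give every stub two unit exponential thresholds, and use two global clocks $a_\pm$. When a site receives spin $\sigma$, pair each of its unpaired stubs by advancing $a_\sigma$ to the next $\sigma$-threshold of another unpaired stub. Let $\Lambda_\sigma(t)$ be the limiting number of such pairings per site. The density of unpaired stubs is $F=\bar k-2\Lambda>0$.

As in Lemma 4, $da_\sigma=d\Lambda_\sigma/F$, so that $F=\bar ke^{-2a}$. Each stub is a channel with law $dx_\sigma=e^{-a}da_\sigma$. Thus $1-x=e^{-a}$ and $d\Lambda_\sigma=\bar k(1-x)\,dx_\sigma$.

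Let $W_{k,\sigma}(t)$ be the probability that a site with $k$ such channels has spin $\sigma$ by time $t$. Counting the stubs that are unpaired when their site is filled gives $d\Lambda_\sigma=\bar k(1-x)\sum_kq_k\,dW_{k,\sigma}$. Comparing the two expressions,

$$x_\sigma(t)=\sum_kq_kW_{k,\sigma}(t),\qquad M\to\sum_kp_k\tilde W_k(\infty).\tag{13}$$

Define $X$ as before. Let $\rho$ be the least number with $|\tilde x|\le\rho x$ up to $t_0$. Use Eq. (5) for $k\le1/(\kappa x)$ and Eq. (6) for larger $k$. The tail assumption gives

$$|\tilde x|\le\rho\left[\theta GX+Z\left(e^{\beta r}X+\frac xr\right)+C\sqrt\kappa\,x\right],$$

where

$$G=\sum_kkq_k(1-x)^{k-1},\qquad Z=x\sum_{k\le1/(\kappa x)}k^2q_k\le C/\kappa .$$

Counting the sites with exactly one input gives $GX\le x$.

If $\sum kq_k=\infty$, then $G\to\infty$ as $x\to0$, so $X/x\to0$. If $\sum kq_k<\infty$, then $Z\to0$ by dominated convergence, while $X\le x$. In both cases $ZX/x\to0$. Choosing $\kappa$, $r$ and $t_0$ as before, we obtain $\rho=0$.

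The continuation to later times is unchanged. Indeed, $\sum_kkq_k\bar\Phi(t_1)$ is dominated by $2\sum_kq_k\sqrt{k/x(t_1)}<\infty$. Thus $\tilde x\equiv0$ and $M\to0$, which proves Theorem 1 for uncorrelated networks.

### E. Uncorrelated networks with $2<\gamma<3$

We now include the seed indicator among the marks, and put $t=0$ at the start of the growth. Pairing the stubs of the seeds advances only $a_+$. Afterwards, the density of unpaired stubs equals both $\bar ke^{-2a}$ and $\bar k(1-\delta)e^{-a}$. Hence $x_+(0)=\delta$ and $x_-(0)=0$. The derivation of Eq. (13) gives

$$x_\sigma=\delta\,\mathbf 1_{\sigma=+}+(1-\delta)\sum_kq_kW_{k,\sigma},\qquad M\to\delta+(1-\delta)\sum_kp_k\tilde W_k(\infty).\tag{14}$$

By the selection argument of Sec. III B, it suffices to bound this limit from below, uniformly in small $\delta$.

Choose $\kappa\in(0,1/4]$ such that $c_1=(1-\kappa)(1-e^{-\beta})-\kappa(e^\beta-1)>0$. As long as $x_-\le\kappa x$, a site with $k$ channels satisfies

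$$\langle e^{-\beta h}\rangle=\left[1-x_+(1-e^{-\beta})+x_-(e^\beta-1)\right]^k\le e^{-c_1kx}.\tag{15}$$

A down spin can be deposited only after some channel has delivered. Therefore

$$\frac{dx_-}{dt}\le C\sum_kq_k\,kx\,e^{-c_1kx}\le Cx^{\gamma-2}.\tag{16}$$

The total growth is much faster. Suppose that $x(t)\ge\ell$ and that $x_-\le\kappa x$ holds up to $t+\Delta$. Put $\omega=e^{c_1r/2}$ with $r$ large, and take $k\ge r/\ell$. By Eq. (15), at each time in $[t,t+\Delta]$ we have $e^{\beta h}\ge\omega$ with probability at least $3/4$. With probability at least $1/2$, this inequality then holds during half of the interval.

If $\omega\Delta\le1$, the site is thus filled by $t+\Delta$ with probability at least $\omega\Delta/8$. Consequently $x(t+\Delta)\ge c(\ell/r)^{\gamma-2}\omega\Delta$. This is at least $2\ell$ for

$$\Delta=\Delta(\ell)=Cr^{\gamma-2}\ell^{3-\gamma}/\omega.\tag{17}$$

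Since $\gamma<3$, the condition $\omega\Delta\le1$ holds for all $\ell$ below some $x_0(r)>0$.

Take $\delta<x_0/2$. Let $t_2$ be the first time at which $x=x_0$ or $x_-=\kappa x$. Before $t_2$, the function $x$ spends at most a time $\Delta(\ell)$ in $[\ell,2\ell)$. Summing over $\ell=2^i\delta$ and using Eq. (16), we obtain

$$t_2\le C,\qquad x_-(t)\le Cr^{\gamma-2}\omega^{-1}x(t)\quad(t\le t_2),$$

with constants independent of $\delta$. Fix $r$ so large that the last bound is at most $\kappa x/2$. Then $x(t_2)=x_0$, and $\tilde x\ge x/2$ up to $t_2$.

The bias never changes sign later. At a first zero of $\tilde x$, Eq. (4) would give $\tilde W_k\ge0$ for all $k$, and Eq. (14) would give $\tilde x\ge\delta$, a contradiction.

Let $x(t_1)=x_0/2$. For every $K$,

$$x_0/2\le\sum_{k>K}q_k+2e^{\beta K}(t_2-t_1),$$

so $t_2-t_1\ge c$. Fix $k$ with $p_k>0$. Since $\tilde x\ge0$ at all times and $\tilde x\ge x_0/4$ on $[t_1,t_2]$, Eq. (4) with $t=\infty$ gives

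$$\tilde W_k(\infty)\ge k\,\frac{x_0}4\left[\bar\Phi(t_1)-\bar\Phi(t_2)\right].$$

With probability $(x_0/2)^{k-1}$, all the other channels deliver by $t_1$. On that event, for $s\ge t_1$,

$$\Phi(\xi,s)=\tfrac12\left[\tanh\beta(h+1)-\tanh\beta(h-1)\right]\Pr(\tau>s\mid\xi).$$

The bracket is bounded below because $|h|<k$. The last factor drops between $t_1$ and $t_2$ by at least $\exp(-2e^{\beta k}t_1)\,[1-e^{-2(t_2-t_1)}]$. All other lists $\xi$ contribute nonnegatively, by Lemma 1. Thus $\tilde W_k(\infty)\ge c$ uniformly in $\delta$. The other terms of Eq. (14) are nonnegative, and Theorem 2 follows.

### F. Trees and finite-size behavior

For $m=1$ and one seed, every site has exactly one occupied neighbor when it is filled. It copies that spin with probability $(1+\theta)/2$, which is the process of Ref. [8]. Hence

$$\langle M^2\rangle=N^{-2}\sum_{i,j}\langle\theta^{d_{ij}}\rangle,$$

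where $d_{ij}$ is the graph distance. Iterating Lemma 3(a) shows that balls of fixed radius contain $o(N)$ sites. So $\langle M^2\rangle\to0$, which completes the proof of Theorem 1.

The proofs are unchanged if $\beta$ depends on $N$ and tends to a finite limit. The decay of $\langle|M|\rangle$ is therefore uniform for $T$ bounded away from zero. It follows that the effective critical temperature of Ref. [6], defined by $\langle|M|\rangle=1/2$, tends to zero in every case covered by Theorem 1.

This convergence can be extremely slow. For $m=1$, the mean distance is $O(\ln N)$ [17]. Jensen's inequality gives $\langle|M|\rangle\ge\langle M^2\rangle\ge\theta^{C\ln N}$, and so

$$T_c^{\rm eff}(N)\ge\frac{2+o(1)}{\ln\ln N}.$$

At the largest size simulated, $\ln\ln N$ is only about 2.3. A fit of the form $T_c+CN^{-1/\nu}$ can easily mistake such a drift for convergence to a positive value. We expect the same explanation for $m\ge2$, but we have not proved a rate there. Our results contradict the extrapolations of Ref. [6], not its finite-size data.

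The mechanism differs from that of the Ising model. For $\gamma\ge3$, early growth is dominated by sites that copy a single neighbor, and each copy multiplies the bias by $\theta<1$. A hub with $n$ inputs can amplify a bias by a factor of order $\sqrt n$ at most, and Eq. (10) shows that this is not enough. For $\gamma<3$, early growth is dominated by hubs that have already received many inputs, and these preserve a strong initial majority.

## IV. CONCLUSIONS

We have proved that the MEM has no ordered phase at positive temperature on BA networks, or on uncorrelated networks with $\gamma\ge3$ and minimum degree at least 3. The finite critical temperatures previously reported for these networks are finite-size effects. For $m\ge2$ and for the uncorrelated networks, even seeding the hubs cannot produce a macroscopic bias when the seeds are a vanishing fraction of the population.

For $2<\gamma<3$, a vanishing density of aligned seeds produces a finite magnetization at every temperature. The critical temperature thus jumps from infinity to zero at $\gamma=3$. On BA networks the MEM is always disordered, whereas the Ising model is always ordered.

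Two questions remain open. One is the rate at which $\langle|M|\rangle$ decays in the disordered case. The other is whether a single seed suffices for order when $\gamma<3$, as the simulations of Ref. [6] indicate.
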